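\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Re{\mathrm{Re}\,}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{Statistical Equilibrium of trapped slender vortex filaments - the size of the bundle beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size of a bundle of $N$ nearly parallel vortex filaments in the canonical Gibbs distribution of the Klein-Majda-Damodaran model, with the full logarithmic interaction and no mean-field scaling. The spherical approximation of Andersen and Lim, with $N$ replaced by $N-1$, is shown to be a lower bound for the mean square vortex position. The exact value never exceeds it by more than a factor $5/4$, whatever the number, length or temperature of the filaments. We then find the entropic contribution to the containment radius exactly. At every fixed positive temperature the outermost filament lies at distance $\sqrt{\beta N/2\mu}+\sqrt{\theta\coth\theta\,\log N/4\mu L}$ from the axis, where $\theta=L\sqrt{\mu/\alpha\beta}$, with an error that is bounded in mean as $N\to\infty$.
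\end{abstract}

\maketitle

\section{Introduction}

A bundle of nearly parallel vortex filaments, held together by its angular momentum, is close to a gas of point vortices when the filaments are stiff. Lions and Majda \cite{LM} constructed its equilibrium theory for the Klein-Majda-Damodaran (KMD) model \cite{KMD}. They proved a mean-field limit, in which the interaction weakens as $N$ grows, and the limit is described by a nonlinear equation with no explicit solution. Andersen and Lim \cite{AL1,AL2} found in simulations that the bundle departs from the point vortex law of Lim and Assad \cite{LA} at high temperature, where the entropy of the filaments makes it swell. They accounted for this by a formula for the mean square position, derived from a mean-field interaction and a spherical constraint. The error of these two approximations has not been controlled. The containment radius, which they also measured, has to our knowledge been studied rigorously only for point vortices \cite{Rider,CP,Ameur,Thoma2}.

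We treat both measures of size in the interacting continuum model. We bound the mean square position from both sides for all positive values of the parameters, which proves the swelling and limits the error of the Andersen-Lim formula. Our principal result is a formula for the containment radius, with matching upper and lower bounds, that is accurate to a bounded number of filament spacings at every fixed temperature. It contains the filament entropy through an explicit factor.

The proofs combine two descriptions of the system. The filaments are world lines of quantum particles in imaginary time \cite{NB}, which gives sum rules and trace inequalities. Their Gibbs weight is also subharmonic under complex deformations, up to a Gaussian factor, which brings in potential theory. Several of the tools are borrowed. The spectral argument in Section IV is of Falk-Bruch type \cite{FB}, and Lemma \ref{chess} is a chessboard estimate \cite{FILS}. The averaging over harmonic measure and the maximum principle in Lemma \ref{dom} are those used by Thoma for point charges \cite{Thoma1,Thoma2}, with precedents in the work of Lieb, Lebl\'e and Ameur described there. Lemma \ref{inc} is an incompressibility estimate in the sense of Lieb, Rougerie and Yngvason \cite{LRY}.

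\section{Model}

\subsection{Slender Vortex Filaments}

There are $N\ge2$ filaments of unit circulation. Filament $j$ is a loop $\psi_j(\sigma)\in\mathbb C$ of period $L$. The energy and angular momentum are
\[
H_N=\int_0^L\Big[\frac\alpha2\sum_j|\partial_\sigma\psi_j|^2-\sum_{i<j}\log|\psi_i-\psi_j|\Big]d\sigma,\qquad I_N=\int_0^L\sum_j|\psi_j|^2d\sigma ,
\]
and the formal Gibbs weight is $\exp(-\beta H_N-\mu I_N)$, with $\alpha,\beta,\mu,L>0$. We write $\E$ for the Gibbs expectation, $\av f=L^{-1}\int_0^Lf\,d\sigma$ for the average along a filament, and $\|f\|=\max_\sigma|f(\sigma)|$. The mean square position and the containment radius are
\[
R^2=\E\av{|\psi_1|^2},\qquad R_{\max}=\max_j\|\psi_j\|.
\]

\subsection{Path Integrals and Partition Functions}

Put $m=\alpha\beta$ and $a_n=\frac m2(2\pi n/L)^2$. We split a loop into its center-line $z=\av\psi$ and its shape $\eta=\psi-z=\sum_{n\ne0}\hat\eta_ne^{2\pi in\sigma/L}$. The self-induction defines a measure $W$ under which the $\hat\eta_n$ are independent, circularly symmetric Gaussians with mean square $1/(La_n)$. Thus $\eta$ is a Brownian bridge minus its mean. With $\nu(d\psi)=d^2z\,W(d\eta)$, the Gibbs distribution is
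\begin{equation}\label{gibbs}
\frac1Z\exp\Big(\beta L\sum_{i<j}\av{\log|\psi_i-\psi_j|}-\mu L\sum_j\av{|\psi_j|^2}\Big)\prod_j\nu(d\psi_j).
\end{equation}
By the Feynman-Kac formula \cite{Simon}, it is the path measure of $e^{-L\mathcal H}$ for distinguishable particles, where
\[
\mathcal H=\sum_j\Big(-\frac{\Delta_j}{2m}+\mu|x_j|^2\Big)-\beta\sum_{i<j}\log|x_i-x_j| .
\]
The interaction is bounded below by minus half the trap, less a constant. Hence $Z$ is finite, as are the mean kinetic and trap energies.

A single filament in a trap of strength $s$ has mean square position
\begin{equation}\label{g}
g(s)=\frac1L\sum_{n\in\mathbb Z}\frac1{a_n+s}=\frac{\coth\big(L\sqrt{s/2m}\big)}{\sqrt{2ms}} .
\end{equation}

We use repeatedly that $\lambda\mapsto\av{\log|f+\lambda\xi|}$ is subharmonic in $\lambda\in\mathbb C$ (or identically $-\infty$) for continuous loops $f,\xi$. Exponentials of subharmonic functions are subharmonic, and so are their dominated integrals.

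\section{Analytical Results}

Our first result concerns the mean square position. The function $(\mu-s)g(s)$ decreases from $\infty$ to $0$ on $(0,\mu]$, so there is a unique $s_*$ with
\begin{equation}\label{saddle}
(\mu-s_*)\,g(s_*)=\beta(N-1)/4 .
\end{equation}
Set $R_{\rm sph}^2=g(s_*)$. Equation (\ref{saddle}) is the saddle point condition for the free energy of \cite{AL1}, with their $\lambda=2s_*$ and with $N-1$ in place of $N$. As $L\to\infty$ it gives their closed formula,
\[
R_{\rm sph}^2\to\frac{\beta(N-1)+\sqrt{\beta^2(N-1)^2+32\mu/(\alpha\beta)}}{8\mu}.
\]

\begin{theorem}\label{T1}
For all $N\ge2$ and all $\alpha,\beta,\mu,L>0$,
\[
R_{\rm sph}^2\ \le\ R^2\ \le\ \frac{\beta(N-1)}{4\mu}+g(\mu)\ \le\ \frac54R_{\rm sph}^2 .
\]
\end{theorem}

Since $R^2_{\rm sph}$ exceeds both $g(\mu)$ and $\beta(N-1)/4\mu$, the bounds agree asymptotically whenever one of these terms dominates. In particular $R^2\sim(2\alpha\beta\mu)^{-1/2}$ as $\beta\to0$ and $R^2\sim\beta(N-1)/4\mu$ as $\beta\to\infty$. Both arms of the ``v''-shaped curve predicted in \cite{AL1} are therefore present in the exact model at every $N$ and $L$.

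Our second result locates the outermost filament. Let
\[
R_0=\sqrt{\frac{\beta N}{2\mu}},\qquad d_N=\sqrt{\frac{g(2\mu)}2\log N}=\sqrt{\frac{\theta\coth\theta}{4\mu L}\log N},\qquad\theta=L\sqrt{\frac{\mu}{\alpha\beta}} .
\]

\begin{theorem}\label{T2}
For any $\alpha,\beta,\mu,L>0$ there is a constant $C$ such that, for all $N\ge2$ and $t\ge2$,
\begin{align}
\Prob\big(R_{\max}>R_0+d_N+t\big)&\le Ce^{-t/C},\label{up}\\
\Prob\big(\max_j|\psi_j(0)|\le R_0+d_N-t\big)&\le Ct^{-2}\log t .\label{low}
\end{align}
Consequently $\E|R_{\max}-R_0-d_N|=O(1)$, and
\begin{equation}\label{square}
\E R_{\max}^2=\frac{\beta N}{2\mu}+\frac1\mu\sqrt{\frac{\beta\,\theta\coth\theta}{2L}\,N\log N}+O(\sqrt N).
\end{equation}
The same holds for the radius $\max_j|\psi_j(0)|$ of a single cross-section.
\end{theorem}

The whole effect of bending on $d_N$ is the factor $\theta\coth\theta$. It tends to $1$ for stiff filaments, and grows like $\beta^{-1/2}$ once $\beta$ falls below $\mu L^2/\alpha$. With this factor set to $1$, and with $\beta L=2$ and $\mu L=1$, we recover the value $\sqrt N+\frac12\sqrt{\log N}$ of Rider \cite{Rider} for the solvable point vortex gas. The leading term of (\ref{square}) is twice the value $\beta N/4\mu$ quoted for the square containment radius in \cite{AL1}. That value is the leading term of $R^2$, and the factor of two is that of a uniform disc, as our last result confirms.

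\begin{theorem}\label{T3}
For any $\alpha,\beta,\mu,L>0$ there is a constant $C$ such that, for all $N\ge2$ and every convex $\Omega\subset\mathbb C$,
\[
\E\Big|\#\{j:z_j\in\Omega\}-\frac{2\mu}{\pi\beta}\,\big|\Omega\cap\{|x|<R_0\}\big|\Big|\le C\sqrt N .
\]
\end{theorem}

\section{Free Energy Theory}

This section proves Theorem \ref{T1}. We treat $m$ and $\beta$ as independent parameters.

\emph{Upper bound.} Let $\Xi(m,\mu)$ be the ratio of $Z$ to its value without interaction. It is the mean of $\exp(\beta L\sum_{i<j}\av{\log|\psi_i-\psi_j|})$ over independent Gaussian loops whose Fourier coefficients have mean squares $1/(L(a_n+\mu))$. Lowering $m$ adds to each $\psi_j$ an independent Gaussian loop $\xi_j$, whose law is invariant under $\xi_j\to e^{i\vartheta}\xi_j$. By subharmonicity this cannot lower $\Xi$. Rescaling the plane then gives, for $\kappa>1$,
\[
\Xi(m,\kappa\mu)=\kappa^{-\beta LN(N-1)/4}\,\Xi(m/\kappa,\mu)\ge\kappa^{-\beta LN(N-1)/4}\,\Xi(m,\mu).
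\]
Differentiate at $\kappa=1$ and use $\partial_\mu\log\Xi=-LN(R^2-g(\mu))$. This gives $R^2\le g(\mu)+\beta(N-1)/4\mu$.

\emph{Lower bound.} Let $K$ be the mean of $-\Delta_1/2m$ in the quantum Gibbs state. Dilating that state by $\kappa$ preserves its entropy. Its energy per particle becomes $\kappa^{-2}K+\kappa^2\mu R^2-\frac12\beta(N-1)\log\kappa$ plus a constant. The free energy is least at $\kappa=1$, so
\begin{equation}\label{virial}
\mu R^2=K+\beta(N-1)/4 .
\end{equation}

Take a real orthonormal eigenbasis $\phi_a$ of $\mathcal H$, with energies $E_a$ and Gibbs probabilities $p_a$. Let $x=\Re x_1$, with matrix elements $x_{ab}$. From $(\mathcal H-E_a)x\phi_a=-m^{-1}\partial_x\phi_a$ we obtain
\begin{equation}\label{sum}
\sum_b(E_b-E_a)x_{ab}^2=\frac1{2m},\qquad\sum_b(E_b-E_a)^2x_{ab}^2=\frac1{m^2}\int|\partial_x\phi_a|^2 .
\end{equation}
Let $\Pi$ be the measure on $(0,\infty)$ that puts mass $m(p_a-p_b)(E_b-E_a)x_{ab}^2$ at $s_{ab}=m(E_a-E_b)^2/2$, for each ordered pair with $E_a\neq E_b$. By (\ref{sum}) it is a probability measure. The rearrangement is allowed because $\sum_{a,b} p_a|E_b-E_a|x_{ab}^2<\infty$ by Cauchy-Schwarz.

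By (\ref{g}), the mass of the pair $(a,b)$ times $g(s_{ab})$ equals $(p_a+p_b)x_{ab}^2$. Rotational symmetry and (\ref{sum}) therefore give
\[
R^2\ge\int g(s)\,\Pi(ds),\qquad K=\int s\,g(s)\,\Pi(ds).
\]

Let $c(s)>0$ be the mean of the $a_n$ with weights $(a_n+s)^{-2}$. It increases with $s$, because raising $s$ shifts relative weight to larger $a_n$. Put $c=c(s_*)$. The derivative of $(s+c)g(s)$ is $L^{-1}\sum_n(a_n-c)(a_n+s)^{-2}$, which has the sign of $c(s)-c$. So $(s+c)g(s)$ is least at $s_*$, and $K+cR^2\ge(s_*+c)g(s_*)$. Adding $\beta(N-1)/4$ to both sides and using (\ref{virial}) and (\ref{saddle}), we find $(\mu+c)R^2\ge(\mu+c)g(s_*)$.

\emph{The ratio.} Let $u=\sqrt{s_*/\mu}$. Since $\sqrt s\,g(s)$ decreases, (\ref{saddle}) gives
\[
g(\mu)+\frac{\beta(N-1)}{4\mu}\le(u+1-u^2)\,g(s_*)\le\frac54\,g(s_*).
\]
This completes the proof of Theorem \ref{T1}.

\section{Containment Theory}

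We now prove Theorems \ref{T2} and \ref{T3}. Rescale the plane so that $\mu=\beta/2$ and $R_0=\sqrt N$. This changes $\alpha$ but not $\theta$. Put $\Gamma=\beta L$ and $G=g(2\mu)$, so that $e^{d_N^2/G}=\sqrt N$. Constants $C,c>0$ depend only on $\alpha,\beta,\mu,L$. We may assume that $N$ is large, since for each fixed $N$ the weight (\ref{gibbs}) has Gaussian tails.

The Gibbs distribution is $Z^{-1}e^{-\Gamma U}\nu^{\otimes N}$, with
\[
U=\frac12\sum_j\av{|\psi_j|^2}-\sum_{i<j}\av{\log|\psi_i-\psi_j|}.
\]
Define
\[
\tilde\zeta(x)=\tfrac12(|x|^2-N)-N\log(|x|/\sqrt N)\ge0,\qquad\zeta(x)=\tilde\zeta(x)\,\mathbf 1_{|x|>\sqrt N}.
\]
The function $\zeta$ is convex, so $\av{\zeta(\psi)}\ge\zeta(z)$. For $|x|=\sqrt N+y$ with $y\ge0$,
\begin{equation}\label{zeta}
\max\Big(\frac{y^2}2,\ y^2-\frac{y^3}{3\sqrt N}\Big)\le\zeta(x)\le y^2 .
\end{equation}

\subsection{Correlation Functions}

For $k=1,2$ and any continuous loops $\psi_1,\dots,\psi_k$, let
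\[
n_k(\psi_1,\dots,\psi_k)=\frac{N!}{(N-k)!\,Z}\int e^{-\Gamma U}\prod_{j>k}\nu(d\psi_j).
\]
A complex number as an argument denotes a straight filament. The first lemma reduces bounds on $n_k$ to straight filaments.

\begin{lemma}\label{chess}
$\log n_k(\psi_1,\dots,\psi_k)\le L^{-1}\int_0^L\log n_k(\psi_1(\sigma),\dots,\psi_k(\sigma))\,d\sigma$.
\end{lemma}

\begin{proof}
The terms of $U$ involving only $\psi_1,\dots,\psi_k$ contribute equally to both sides. Let $Y(\psi_1,\dots,\psi_k)$ be the integral of the remaining factor.

Suppose first that the $k$ loops are constant on each of $J$ equal arcs. Then $Y$ is a fixed multiple of $\mathrm{Tr}\prod_{l=1}^Je^{-L\mathcal H_l/J}$. Here $\mathcal H_l$ is the Hamiltonian of the other particles in the field of $k$ charges fixed at their positions on arc $l$. H\"older's inequality for traces bounds this trace by $\prod_l(\mathrm{Tr}\,e^{-L\mathcal H_l})^{1/J}$, which is the claim for $Y$.

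For continuous loops, approximate uniformly by step functions. The map $x\mapsto\log|x-\cdot\,|$ is locally uniformly continuous into $L^1_{\rm loc}(d^2z)$. Hence the integrand of $Y$ converges locally in measure, and it is dominated thanks to the trap. The same argument shows that $Y$ is continuous on straight filaments, where it is also positive. Both sides therefore pass to the limit.
\end{proof}

Next we move a filament rigidly to the boundary of a disc $D$ with center $x$ and radius $\ell$. Let $\omega_z$ be the harmonic measure of $D$ seen from $z\in D$. The Green's function of $D$ is
\begin{equation}\label{green}
\mathcal G(z,y)=-\log|z-y|+\int\log|z'-y|\,\omega_z(dz').
\end{equation}
It vanishes for $y\notin D$, and we set it to zero for $z\notin D$. It is symmetric, nonnegative and positive definite. Let
\[
v(z)=\frac1\pi\int\mathcal G(z,y)\,d^2y=\frac12(\ell^2-|z-x|^2)_+ .
\]
If $z_i\in D$ and we move $z_i$ to an $\omega_{z_i}$-distributed point, keeping $\eta_i$ fixed, then $U$ decreases on average by
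\begin{equation}\label{gain}
\gamma_i=\sum_{j\ne i}\av{\mathcal G(z_i,\psi_j-\eta_i)}-v(z_i).
\end{equation}
By Jensen's inequality, $e^{\Gamma\gamma_i}e^{-\Gamma U}$ is at most the $\omega_{z_i}$-average of the weight after the move. Integrating over all variables gives
\begin{equation}\label{move}
\E\sum_{i:\,z_i\in D}e^{\Gamma\gamma_i}\le\pi\ell^2\sup n_1 .
\end{equation}

\begin{lemma}\label{dom}
For all continuous loops, $n_1(\psi)\le Ce^{-\Gamma\av{\zeta(\psi)}}$ and $n_2(\psi',\psi)\le Ce^{-\Gamma\av{\zeta(\psi)}}$.
\end{lemma}

\begin{proof}
Choose $h$ with $W(\|\eta\|\le h)\ge\frac12$. Let $X_x$ count the filaments in $Q_x=\{|z-x|\le1,\ \|\eta\|\le h\}$. The function
\[
\lambda\mapsto n_k(x_1+\lambda\xi_1,\dots,x_k+\lambda\xi_k)\exp\Big(\frac\Gamma2|\lambda|^2\sum_j\av{|\xi_j|^2}\Big)
\]
is subharmonic. Average it over $|\lambda|=1$ and then over $\xi_j\in Q_0$. Since $Q_0$ and $\nu$ are rotation invariant,
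\begin{equation}\label{submean}
n_k(x_1,\dots,x_k)\le C\,\E[X_{x_1}\cdots X_{x_k}].
\end{equation}
With Lemma \ref{chess} this gives $\sup n_1\le CM$, where $M=\sup_x\E X_x\le N$.

Fix $\ell$ so large that $\mathcal G(z,y)\ge1$ whenever $|z-x|\le1$ and $|y-x|\le1+2h$. Every filament in $Q_x$ then has $\gamma_i\ge X_x-1-\ell^2/2$. So (\ref{move}) gives $\E[X_xe^{\Gamma X_x}]\le CM$. By Jensen's inequality $Me^{\Gamma M}\le CM$, and hence $M\le C$. It follows that $\E X_x^2\le C$. By (\ref{submean}), $n_1$ and $n_2$ are bounded by $C$ on straight filaments.

Finally, $n_1(x)e^{\Gamma\tilde\zeta(x)}$ and $n_2(x',x)e^{\Gamma\tilde\zeta(x)}$ are subharmonic in $x$ for $x\neq0$. They are $O(|x|^{-\Gamma})$ at infinity, since a filament interacts with only $N-1$ others. By the maximum principle they are at most $C$ for $|x|\ge\sqrt N$. Lemma \ref{chess} extends these bounds to all loops.
\end{proof}

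\subsection{The Tail of the Bundle}

A filament that leaves the bundle does so most cheaply along the profile
\[
w(\sigma)=\frac{\cosh(\theta(2\sigma/L-1))}{\cosh\theta},\quad 0\le\sigma\le L,\qquad\hat w_n=\frac1{G(La_n+\Gamma)} .
\]
Note that $0<\min w\le w\le w(0)=1$. Write $(w,f)=\sum_nLa_n\hat w_n\hat f_n$ for the Cameron-Martin pairing. The formula for $\hat w_n$ gives
\begin{equation}\label{w}
\Gamma\av w=\frac1G,\qquad(w,w)+\Gamma\av{w^2}=\frac1G,\qquad(w,\eta)=\frac{\eta(0)}G-\Gamma\av{w\eta}.
\end{equation}
Under the measure $e^{-\Gamma\av{\zeta(\psi)}}\nu(d\psi)$, the point $\psi(\sigma)$ has, for each $\sigma$, the density
\[
\rho(x)=\int e^{-\Gamma\av{\zeta(x+\eta-\eta(0))}}\,W(d\eta).
\]

\begin{lemma}\label{tail}
With $y=(|x|-\sqrt N)_+$, we have $\rho(x)\le C\exp\big(-y\min(y,N^{1/6})/G\big)$.
\end{lemma}

\begin{proof}
As $\rho\le1$ and $\rho$ is radial, we may take $x=\sqrt N+y$. For $\tau\ge0$, the function $2\tau r-\zeta(\sqrt N+r_+)$ of real $r$ attains its maximum in $[0,2\tau]$. By (\ref{zeta}) the maximum is at most $\tau^2+3\tau^3/\sqrt N$.

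Apply this with $r=y+\Re(\eta(\sigma)-\eta(0))$ and $\tau=\lambda w(\sigma)$, where $\lambda\ge0$. By (\ref{w}),
\[
\Gamma\av{\zeta(x+\eta-\eta(0))}\ge\frac{2\lambda y}G-2\lambda\,\Re(w,\eta)-\lambda^2\Gamma\av{w^2}-\frac{3\Gamma\lambda^3}{\sqrt N}.
\]
The Gaussian $\Re(w,\eta)$ has variance $(w,w)/2$. Hence
\[
\rho(x)\le\exp\big((\lambda^2-2\lambda y)/G+3\Gamma\lambda^3/\sqrt N\big).
\]
Take $\lambda=\min(y,N^{1/6})$.
\end{proof}

\emph{Proof of (\ref{up}).} Let $y=d_N+t$ with $t\ge2$, and cut the period into $J=\lceil y^3\rceil$ equal arcs. A filament with $\|\psi\|>\sqrt N+y$ either lies beyond $\sqrt N+y-1$ at the end of some arc, or oscillates by more than $1$ on some arc.

For $|x|=\sqrt N+r$ with $r\ge d_N+1$, Lemma \ref{tail} gives
\[
\rho(x)\le Ce^{-r(d_N+1)/G}\le CN^{-1/2}e^{-r/G}.
\]
By Lemma \ref{dom}, the expected number of filaments of the first kind is at most $CJye^{-y/G}$. The second property has $W$-probability at most $CJe^{-cJ}$, and $\int e^{-\Gamma\zeta(z)}d^2z\le CN\le Ce^{2y^2/G}$. Both expected numbers are thus at most $Ce^{-cy}$. \qed

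\subsection{Incompressibility}

For the lower bound we need to know that the bundle reaches out to $\sqrt N$. Let $\#\Lambda$ be the number of center-lines in a set $\Lambda$, and let $\Lambda_t=\{x:\mathrm{dist}(x,\Lambda^c)>t\}$.

\begin{lemma}\label{inc}
Let $\Lambda$ be bounded and open, with $|\Lambda\setminus\Lambda_t|\le Bt$ for all $t>0$. Then for $\ell\ge2$,
\[
\E\big(\#\Lambda_\ell-|\Lambda|/\pi\big)_+\le CB\,\ell^{-1}\log\ell .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: removing the shapes.} Let $D$ be any disc of radius $\ell\ge2$, with center $x$. Let $\kappa$ be a probability measure with mean zero, supported in $|u|\le a$, where $a\ge1$. We claim that for $z\in D$,
\begin{equation}\label{quad}
\int\Big|\int\mathcal G(z,y+u)\,\kappa(du)-\mathcal G(z,y)\Big|\,d^2y\le Ca^2\log\ell .
\end{equation}
Put $q(y)=\log|y|-\int\log|y+u|\,\kappa(du)$. By (\ref{green}), the difference in (\ref{quad}) equals $q(y-z)-\int q(y-z')\,\omega_z(dz')$. It vanishes for $|y-x|>\ell+a$, so the left side is at most $2\int_{|y|\le2\ell+a}|q|$. Because $\kappa$ has mean zero, $|q(y)|\le Ca^2/|y|^2$ for $|y|\ge2a$. By scaling, $\int_{|y|\le2a}|q|\le Ca^2$. This proves (\ref{quad}).

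Write $F\approx F'$ if $\E|F-F'|\le C\ell^2\log\ell$. Apply (\ref{quad}) with $\kappa$ the distribution of $\eta_j(\sigma)-\eta_i(\sigma)$ for uniform $\sigma$, and with $a=1+\|\eta_i\|+\|\eta_j\|$. Since $n_2\le C$ and $\|\eta\|^2$ is $W$-integrable, (\ref{gain}) gives
\begin{equation}\label{centers}
\sum_{i\ne j}\mathcal G(z_i,z_j)\approx\sum_{z_i\in D}\gamma_i+\sum_iv(z_i).
\end{equation}

\emph{Step 2: one disc.} Let $\tilde{\mathcal G}$ and $\tilde v$ be $\mathcal G$ and $v$ averaged over a unit disc in each argument. By (\ref{quad}) and the symmetry of $\mathcal G$, both $\tilde{\mathcal G}-\mathcal G$ and $\tilde v-v$ have $L^1$ norm at most $C\ell^2\log\ell$. Also $\mathcal G(z,y)\le\log_+(2\ell/|z-y|)$. Thus $\tilde{\mathcal G}(z,z)\le C\log\ell$, and it vanishes for $|z-x|>\ell+1$.

Apply positive definiteness to the smeared center-lines minus the constant density $1/\pi$. With $n_1,n_2\le C$ and (\ref{centers}), we get
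\[
0\le\sum_{i,j}\tilde{\mathcal G}(z_i,z_j)-2\sum_i\tilde v(z_i)+\frac1\pi\int v\ \approx\ \sum_{z_i\in D}\gamma_i-\sum_iv(z_i)+\frac1\pi\int v .
\]
By (\ref{move}), $\E\sum_{z_i\in D}(\gamma_i)_+\le C\ell^2$. Divide by $\int v=\pi\ell^4/4$. For the probability density $k_\ell(y)=2(\ell^2-|y|^2)_+/(\pi\ell^4)$ and every $x$, we obtain
\begin{equation}\label{local}
\E\Big(\sum_ik_\ell(z_i-x)-\frac1\pi\Big)_+\le C\ell^{-2}\log\ell .
\end{equation}

\emph{Step 3: summing over scales.} Put $\ell_j=2^j\ell$, $t_0=0$ and $t_j=\ell_1+\dots+\ell_j$. Define
\[
f_j=k_{\ell_0}*\dots*k_{\ell_j}*\mathbf 1_{\Lambda_{t_j}} .
\]
Then $f_0\ge\mathbf 1_{\Lambda_\ell}$, and $f_j=0$ for large $j$. Since $k_{\ell_{j+1}}*\mathbf 1_{\Lambda_{t_{j+1}}}\le\mathbf 1_{\Lambda_{t_j}}$, we can write $f_j-f_{j+1}=k_{\ell_j}*\varphi_j$ with
\[
\varphi_j\ge0,\qquad\int\varphi_j=|\Lambda_{t_j}\setminus\Lambda_{t_{j+1}}|\le4B\ell_j .
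\]
These integrals sum to $|\Lambda|$, so
\[
\#\Lambda_\ell-\frac{|\Lambda|}\pi\le\sum_j\int\varphi_j(x)\Big(\sum_ik_{\ell_j}(z_i-x)-\frac1\pi\Big)d^2x .
\]
By (\ref{local}), the positive part has mean at most $CB\sum_j\ell_j^{-1}\log\ell_j\le CB\ell^{-1}\log\ell$.
\end{proof}

\emph{Proof of Theorem \ref{T3}.} Let $D_0=\{|x|<\sqrt N\}$. The sets $\Lambda=D_0\cap\mathrm{int}\,\Omega$ and $\Lambda=D_0\setminus\overline\Omega$ satisfy the hypothesis of Lemma \ref{inc} with $B=C\sqrt N$, because a convex subset of $D_0$ has perimeter at most $2\pi\sqrt N$. Take $\ell=2$, and use $n_1\le C$ on $\Lambda\setminus\Lambda_2$. This gives $\E(\#\Lambda-|\Lambda|/\pi)_+\le C\sqrt N$ for both sets. Lemma \ref{dom} and (\ref{zeta}) give $\E\#D_0^c\le C\sqrt N$. The three counts sum to $N=|D_0|/\pi$ almost surely, so the negative parts obey the same bound. \qed

\subsection{The Outermost Filament}

It remains to prove (\ref{low}). Let $A$ be the event that $|\psi_j(0)|\le\sqrt N+d_N-t$ for all $j$. Put $s=\epsilon t$, where $\epsilon\le1/12$ is a small constant fixed below. The constants $C,c,C_0,C_1,C_2$ will not depend on $\epsilon$. We may assume that $t$ exceeds a large constant $t_0(\epsilon)$. We may also assume that $t\le\sqrt N+d_N$, so that $s\le\sqrt N/6$.

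Suppose that
\begin{equation}\label{contra}
\Prob(A)\ge C_0s^{-2}\log s
\end{equation}
for a large $C_0$. We will pull one filament out of the bundle and reach a contradiction. Define $n^A(\psi_1)$ like $n_1(\psi_1)$, but integrate only over those $\psi_2,\dots,\psi_N$ that obey the constraint in $A$. Then $n^A\le n_1$, and $n^A$ is rotation invariant.

\emph{Step 1: filaments at the edge.} Apply Lemma \ref{inc} to the disc of radius $\sqrt N-s/2$ about the origin, with $\ell=s/2$. It gives
\[
\E\big[\mathbf 1_A\,\#\{j:|z_j|\ge\sqrt N-s\}\big]\ge\sqrt N\Big(\frac34s\,\Prob(A)-\frac{C\log s}s\Big)\ge\frac{2\sqrt N}s .
\]
By Lemma \ref{dom} and the Gaussian tail of $\|\eta\|$, the filaments with $|z_j|>\sqrt N+s$ or $\|\eta_j\|>s$ contribute at most $Cs\sqrt Ne^{-cs^2}\le\sqrt N/s$. So, with $E_0=\{\psi:\big||z|-\sqrt N\big|\le s,\ \|\eta\|\le s\}$,
\[
\int_{E_0}n^Ad\nu\ge\E\big[\mathbf 1_A\,\#\{j:\psi_j\in E_0\}\big]\ge\sqrt N/s .
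\]
In particular $A$ is compatible with a filament in $E_0$. This forces $t\le d_N+2s$, and hence $t\le2d_N$.

Let $E=\{\psi\in E_0:n^A(\psi)\ge s^{-3}\}$. Since $\nu(E_0)\le4\pi s\sqrt N$, we have
\begin{equation}\label{mass}
\int_En^Ad\nu\ge\frac{\sqrt N}{2s}.
\end{equation}

\emph{Step 2: the cost of pulling one out.} Put $b=d_N-t/4$. Then $b\ge d_N/2$ and $s\le4\epsilon b$. Define $\Phi\psi=\psi+b\,w\,z/|z|$. We claim that for $\psi\in E$,
\begin{equation}\label{pull}
n^A(\Phi\psi)\ge n^A(\psi)\exp\big(-\Gamma b^2\av{w^2}-Cbs\big).
\end{equation}
By rotation we may take $z>0$. Write $\psi_\lambda=\psi+\lambda w$ for complex $\lambda$, so that $\Phi\psi=\psi_b$.

Let $\mathbb Q$ be the law of the other $N-1$ filaments, given $\psi_1=\psi$ and given that they obey the constraint. Their intensity under $\mathbb Q$ is at most $n_2(\psi,\cdot)/n^A(\psi)$. By Lemma \ref{dom}, their density $q_\sigma$ in the cross-section at $\sigma$ satisfies $q_\sigma\le Cs^3\rho$. The following quantity is therefore finite:
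\[
F(\lambda)=\Gamma\,\E_{\mathbb Q}\big[U(\psi_\lambda,\psi_2,\dots,\psi_N)-U(\psi,\psi_2,\dots,\psi_N)\big].
\]
By Jensen's inequality,
\begin{equation}\label{jensen}
n^A(\psi_\lambda)\ge n^A(\psi)\,e^{-F(\lambda)} .
\end{equation}
Together with Lemma \ref{dom}, this gives $F(\lambda)\ge\Gamma\av{\zeta(\psi_\lambda)}-3\log s-C$.

On the half-plane $\Re\lambda\ge-s$ we have $\Re\psi_\lambda\ge\sqrt N-3s\ge\sqrt N/2$. There $(\tilde\zeta-\zeta)(\psi_\lambda)\le Cs^2$. For a suitable $C_1$, the function
\[
u(\lambda)=F(\lambda)-\Gamma\av{\tilde\zeta(\psi_\lambda)}+C_1s^2
\]
is thus nonnegative on this half-plane, and $u(0)\le C_1s^2$. The trap terms cancel in $u$, and $\av{\log|\psi_\lambda|}$ is harmonic there. So $u$ is continuous and superharmonic, with
\[
-\Delta u(\lambda)=\frac{2\pi\Gamma}L\int_0^Lw(\sigma)^2\,q_\sigma(\psi_\lambda(\sigma))\,d\sigma .
\]

We compare the Poisson-Jensen formulas for $u(b)$ and $u(0)$ on the disc $|\lambda-b|\le b+s$, which lies in the half-plane. In the variable $\xi=(\lambda-b)/(b+s)$ the two points are $0$ and $-r$, with $1-r=s/(b+s)$. The Poisson kernel at $-r$ is at least $(1-r)/2$ times that at $0$. The Green's function at $-r$ is
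\[
-\frac12\log\Big(1-\frac{(1-r^2)(1-|\xi|^2)}{|1+r\xi|^2}\Big)\ge\frac{(1-r)(1-|\xi|^2)}8 ,
\]
which for $|\xi|\ge\frac12$ is at least $(1-r)/16$ times the Green's function $\log(1/|\xi|)$ at $0$. All terms in both formulas are nonnegative, so
\[
u(b)\le\frac{16(b+s)}s\,u(0)+\frac1{2\pi}\int_{|\lambda-b|\le(b+s)/2}\log\frac{b+s}{|\lambda-b|}\,(-\Delta u)\,d^2\lambda .
\]
If $\epsilon$ is small, then on the domain of this integral
\[
\Re\psi_\lambda-\sqrt N\ge\tfrac12(b-s)\min w-2s\ge cb .
\]
By Lemma \ref{tail} the integral is at most $Cs^3b^2e^{-cb}\le C$. Hence $u(b)\le Cbs$.

Finally, $0\le|\psi_b|-\sqrt N\le bw+2s$. So (\ref{zeta}) gives $\av{\tilde\zeta(\psi_b)}\le b^2\av{w^2}+Cbs$. Therefore $F(b)\le\Gamma b^2\av{w^2}+Cbs$, and (\ref{pull}) follows from (\ref{jensen}).

\emph{Step 3: counting.} For $\psi\in E$,
\[
|\Phi\psi(0)|\ge\sqrt N-2s+b>\sqrt N+d_N-t .
\]
So $\int_{\Phi(E)}n^Ad\nu$ is at most the probability that exactly one filament violates the constraint in $A$. In particular it is at most $1$.

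The map $\Phi$ is injective. It moves $z$ radially outward by $b\av w$, with Jacobian at least $1$. For fixed $z$ it translates $\eta$, and the Cameron-Martin factor of the translation is at least $\exp(-b^2(w,w)-2b|(w,\eta)|)$. By (\ref{w}), $|(w,\eta)|\le2s/G$ on $E$. Combining (\ref{pull}), (\ref{w}) and (\ref{mass}), we find
\[
1\ge\int_{\Phi(E)}n^Ad\nu\ge\frac{\sqrt N}{2s}\exp\Big(-\frac{b^2}G-C_2bs\Big).
\]
Now $b^2\le d_N^2-d_Nt/4$ and $bs\le\epsilon d_Nt$. Fix $\epsilon$ small enough for Step 2 and so that $C_2\epsilon\le1/(8G)$. Since $e^{d_N^2/G}=\sqrt N$ and $d_N\ge t/2$, the last inequality gives $2t\ge e^{t^2/16G}$. This is false for large $t$. Thus (\ref{contra}) fails, and (\ref{low}) is proved.

To finish the proof of Theorem \ref{T2}, let $X$ be either of the two radii minus $R_0+d_N$. Both tail bounds apply to $X$, because $\max_j|\psi_j(0)|\le R_{\max}$. Also $X\ge-R_0-d_N$. Integrating the tails gives $\E|X|\le C$ and $\E X^2\le C\log^2N$. Expanding $(R_0+d_N+X)^2$ gives (\ref{square}). \qed

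\section{Conclusion}

The rigorous results on this model known to us concern weak interaction. They are the mean-field limit of Lions and Majda \cite{LM} and, for the quantum ground state that corresponds to $L=\infty$, the Bogoliubov correction of Lewin, Nam, Serfaty and Solovej \cite{LNSS}. For point vortices, Rider \cite{Rider} and Chafa\"\i\ and P\'ech\'e \cite{CP} found the law of the largest modulus at the solvable temperature. Ameur \cite{Ameur} and Thoma \cite{Thoma2} proved upper bounds at all temperatures, and Thoma raised the question of corresponding lower bounds. Theorem \ref{T2} gives both bounds for flexible filaments, for which the constant in the second term is different.

The spherical theory of Andersen and Lim \cite{AL1,AL2} is now a bound on the interacting system. Section IV identifies what it leaves out: it replaces the spectral measure $\Pi$ by a single frequency, and this always underestimates $R^2$. The outermost filament is described exactly, to the order of $d_N$, by a single oscillator. Its trap strength is $2\mu$, the radial stiffness of the trap and the bundle together at the edge.

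Theorem \ref{T1} is uniform in all parameters, whereas the constants in Theorems \ref{T2} and \ref{T3} depend on $\alpha,\beta,\mu$ and $L$. We have not shown that $R^2$ has only one minimum in $\beta$, and we have not found the law of the bounded remainder in $R_{\max}$. Negative temperatures, where \cite{AL1} predicts a transition, are not covered by our results.

\end{document}
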